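# The Optimal Prefactor of the Sphere Packing Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sphere packing bound (SPB) is derived with the prefactor $n^{-(1+\rho)/2}$, where $-\rho$ is the slope of the sphere packing exponent. It holds at almost every rate, for arbitrary codes on stationary memoryless channels with arbitrary alphabets and convex input constraints, under a moment hypothesis. It follows from a non-asymptotic bound that also covers non-stationary channels. For every discrete channel and every rate between the critical rate and the capacity, the optimal error probability is determined up to a constant factor. Two examples show that asymmetric channels can have prefactors other than the two that occur for symmetric channels.

## 1. Introduction

The exact order of the optimal error probability $P_e^*$ at a fixed rate $R$ has been known only for channels with some symmetry. Above the critical rate,

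$$P_e^*\asymp n^{-(1+\rho)/2}e^{-nE_{sp}(R)} \tag{1}$$

holds for the binary symmetric channel [2], the Gaussian channel [3], and the strongly symmetric channels [4]. For the binary erasure channel [2],

$$P_e^*\asymp n^{-1/2}e^{-nE_{sp}(R)}. \tag{2}$$

Altuğ and Wagner [5] proved that every Gallager-symmetric channel satisfies (1) or (2), according to whether it is nonsingular or singular.

Without symmetry, random coding gives upper bounds of these two forms [6], [7]. The lower bound in (1) is known for constant composition codes [8], [9], and [9] also proves it for all codes on Rényi symmetric and Gaussian channels. Passing from constant composition codes to all codes by expurgation costs a power of $n$ that grows with the input alphabet. For general memoryless channels, Nakiboğlu [1, Thms. 1 and 2] proved the SPB with a prefactor $n^{-\tau}$ for some large $\tau$, and left the optimal prefactor as an open problem. Removing the symmetry hypotheses is also named as the main challenge in [9, §6].

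Theorem 1, in §3, is a non-asymptotic SPB for both channel families of [1], under a moment hypothesis. For stationary channels it yields the lower bound in (1) for all codes at almost every rate.

Theorem 2, in §4, determines $P_e^*$ up to a constant factor for every discrete channel at every rate between the critical rate and the capacity. At all but finitely many rates, it reduces to (1) when some optimal input distribution is nonsingular, and to (2) when the channel is singular. The exceptions cannot be dropped: §5 gives a nonsingular channel that violates (1), and a channel whose prefactor lies strictly between (1) and (2).

Several ingredients are borrowed.

- Choosing the order separately for each codeword, and mixing the Augustin center with a fixed measure, come from Augustin's method as developed in [1]. So does the use of the Augustin fixed point in random coding.
- The local Berry–Esseen estimate is used as in [9].
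- Lemma 3 is a form of the meta-converse [10]. Auxiliary measures built from many product measures appear in [11], and the envelopes below are of Shtarkov's type [12].
- The role of the conditional variance of the log-likelihood given the output is known from [5]–[7].

The main new steps are a bound on the total mass of the envelope of the Augustin centers (Lemma 5), and a union of random codes that attains the converse (Lemma 8).

### 1.1 Notational Conventions

We write $\|\mu\|$ for the total variation norm and $D$ for the Kullback–Leibler divergence. The Hellinger distance is $H(\mu,\nu)=\big(\int(\sqrt{d\mu}-\sqrt{d\nu})^2\big)^{1/2}$. For probability measures, $H^2\le D$, and $H^2$ is subadditive on products.

The letters $K$ and $c$ denote large and small positive constants that may change from line to line. The notation $a_n\asymp b_n$ means $cb_n\le a_n\le Kb_n$. All estimates are for $n$ large.

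We use two consequences of the Berry–Esseen theorem. Let $\Lambda$ be a sum of independent variables with variance $B^2$, whose third absolute central moments sum to at most $KB^2$.

- **(BE1)** Every unit interval has probability at most $K'/(1+B)$.
- **(BE2)** If $|\gamma-\mathbf E\Lambda|\le KB$ and $B$ is large, then $\mathbf P(|\Lambda-\gamma|\le K')\ge 1/B$.

### 1.2 Channel Model

For $t\le n$, the channel $W_t$ maps an arbitrary input set to probability measures on an arbitrary measurable space. A codeword $x$ produces the output measure $W^\otimes(x)=\bigotimes_tW_t(x_t)$.

A *constraint* is a nonempty convex set $\mathcal A$ of tuples $p=(p_1,\dots,p_n)$ of finitely supported input distributions. A codeword is *admissible* if its tuple of point masses lies in $\mathcal A$. Additive cost constraints are of this form. So are convex composition constraints on a stationary channel, which restrict $\frac1n\sum_tp_t$.

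We write $\langle g\rangle=\frac1n\sum_t\sum_xp_t(x)g_t(x)$. Divergences, informations and squared Hellinger distances of tuples are averaged over $t$, and $q^\otimes=\bigotimes_tq_t$. For a channel $V$, the joint distribution is $p\circledast V$ and its output marginal is $pV$.

### 1.3 Codes With List Decoding

An $(M,L)$ code has $M$ admissible codewords and a decoder that outputs at most $L$ messages. Its error probability $P_e$ is the average probability that the transmitted message is not on the list. For fixed $R$ and $L$, $P_e^*$ is the infimum of $P_e$ over codes with $M=\lceil Le^{nR}\rceil$.

## 2. Preliminaries

### 2.1 The Rényi Divergence and Tilting

We index the order $\alpha\in(0,1)$ by $s=\alpha/(1-\alpha)\in(0,\infty)$ throughout, and write

$$D_{[s]}(w\|q)=-(1+s)\ln\int(dw)^\alpha(dq)^{1-\alpha}.$$

When this is finite, the tilted measure is $dv=e^{(1-\alpha)D_{[s]}(w\|q)}(dw)^\alpha(dq)^{1-\alpha}$. For probability measures $w,q,v'$,

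$$D(v'\|q)+sD(v'\|w)=D_{[s]}(w\|q)+(1+s)D(v'\|v). \tag{3}$$

Hence $D_{[s]}$ is concave and nondecreasing in $s$, with derivative $D(v\|w)\le D_{[s]}/s$. Also $D_{[s]}\le D$; see [13].

Let $\ell=\ln\frac{dw}{dq}$. Then $\mathbf E_v\ell=D_{[s]}-(1+s)D(v\|w)$. Both $\mathbf E_ve^{(1-\alpha)\ell}$ and $\mathbf E_ve^{-\alpha\ell}$ are at most $e^{(1-\alpha)D_{[s]}}$. By Markov's inequality, for $s$ in a compact interval,

$$\mathbf E_v|\ell|^3\le K(1+D_{[s]})^3. \tag{4}$$

### 2.2 Augustin's Information Measures

The following facts are from [14]. The Augustin information $I_s(p)=\min_qD_{[s]}(W\|q|p)$ is concave in $p$. Its unique minimizer $q_{s,p}$ is the Augustin mean. Let $V_{s,p}$ be the tilted channel between $W$ and $q_{s,p}$. The mean is the only fixed point of the tilting that dominates $pW$. Thus

$$pV_{s,p}=q_{s,p},\qquad\text{and consequently}\qquad q_{s,p}\ge p(x)^{1/\alpha}W(x). \tag{5}$$

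Put $\pi_{s,p}=p\circledast V_{s,p}$, $d_p(s)=D(V_{s,p}\|W|p)$ and $C(s)=\sup_{p\in\mathcal A}I_s(p)$. If $C(s)$ is finite, there is an Augustin center $q_s$ with

$$D_{[s]}(W\|q_s|p)\le C(s)\qquad\text{for all }p\in\mathcal A. \tag{6}$$

For tuples, apply [14, Thm. 1] to the channel $(t,x)\mapsto\delta_t\otimes W_t(x)$, whose constrained capacity is $\ln n+C(s)$, and condition its center on $t$. We write $V_s$ for the tilted channel between $W$ and $q_s$.

In the two settings of [1], $C(s)$ is the constrained Augustin capacity per channel use.

### 2.3 The Sphere Packing Exponent

Consider a stationary channel with a fixed constraint and finite Shannon capacity $C(\infty)$. For $R\in(C(0^+),C(\infty))$, put

$$E_R=E_{sp}(R)=\sup_{s>0}\frac{C(s)-R}{s}\in(0,\infty),\qquad F(s)=R+sE_R-C(s)\ge0.$$

The zero set $\mathcal S_R$ of $F$ is a nonempty compact subset of $(0,\infty)$. With $\rho=1/\min\mathcal S_R$, the left derivative of $E_{sp}$ at $R$ is $-\rho$. We call $R$ **regular** if

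$$F(s)\ge c\min\{1,(s-1/\rho)^2\}\qquad\text{for all }s>0. \tag{7}$$

Suppose $E_{sp}(R+\delta)\le E_R-\rho\delta+K\delta^2$ for small $|\delta|$. Then $F(s)/s\ge(\rho-1/s)\delta-K\delta^2$, and optimizing over $\delta$ gives (7). A convex function has a second order expansion almost everywhere, so almost every rate is regular.

## 3. Sphere Packing Bounds for Memoryless Channels

**Assumption 1.** There are a tuple $\bar q$ of probability measures and a constant $K_0$ such that

$$\big\langle D_{[1]}(W(x)\|\bar q)^3+D(W(x)\|\bar q)\big\rangle\le K_0\qquad\text{for all }p\in\mathcal A.$$

This implies $C(s)\le K_0$ for all $s$. The assumption holds when the input sets have bounded size, and for every stationary channel with finite unconstrained capacity.

It also holds for a stationary channel with finite capacity at cost $\varrho$ if the order $\frac12$ capacity at cost $j\varrho$ is $O(j^\vartheta)$ for some $\vartheta<1/3$. (The hypothesis of [1, Thm. 2] is $O(\ln j)$.) To see this, give weight $\frac12$ to the Shannon center, and weight $2^{-i-2}$ to the order $\frac12$ center for cost $2^i\varrho$, $i\ge0$. Letters of cost at most $2^i\varrho$ then have $D_{[1]}\le K2^{i\vartheta}+i+2$. The other letters have probability at most $K2^{-i}$.

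**Theorem 1.** *Let Assumption 1 hold and let $a,\underline E>0$. There are $K$ and $n_0$, depending only on $K_0,a,\underline E$, such that for $n\ge n_0$ and $0<\epsilon\le e^{-n\underline E}$, every $(M,L)$ code with $P_e\le\epsilon$ satisfies*

$$\frac ML\le Kn\int_a^\infty e^{nC(s)}(\sqrt n\,\epsilon)^s\,ds+e^{nC(a)+K\sqrt n}. \tag{8}$$

**Corollary 1.** *Consider a stationary channel with a fixed convex constraint satisfying Assumption 1, and let $R\in(C(0^+),C(\infty))$. If $R$ is regular, then every code with $M/L\ge e^{nR}$ satisfies*

$$P_e\ge c\,n^{-(1+\rho)/2}e^{-nE_{sp}(R)}.$$

*At any such $R$, regular or not, $P_e\ge n^{-\tau}e^{-nE_{sp}(R)}$ for each $\tau>\frac12+\rho$ and all large $n$.*

The corollary is proved in the Appendix. In the rest of this section, $s$ ranges over a fixed compact interval $S\subset(0,\infty)$, and $p\in\mathcal A$.

### 3.1 Moments and the Dependence on the Order

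For a tuple $q$ of probability measures, let $V$ be the tilted channel. Put $\ell=\ln\frac{dW(x)}{dq}$, $D_x=D_{[s]}(W(x)\|q)$ and $d=D(V\|W|p)$.

Call $q$ **balanced** for $(s,p)$ if $W(x)\ll q$ on the support of $p$ and

$$\langle\mathbf E_V[d\bar q/dq]\rangle\le2(1+K_0).$$

By (5), the Augustin mean is balanced.

**Lemma 1.** *Let $q$ be balanced.*

*(a) $\langle(1+D_x)^3\rangle\le K$, and hence $\langle\mathbf E_V|\ell|^3\rangle\le K$.*

*(b) If $d\ge d_0>0$, then $\langle\mathrm{Var}_V\ell\rangle\ge c$, where $c$ also depends on $d_0$.*

*Proof.* (a) By Jensen's inequality,

$$D_x=D_{[s]}(W(x)\|\bar q)+\tfrac1{1-\alpha}\ln\mathbf E_V\big[(d\bar q/dq)^{1-\alpha}\big]\le K D_{[1]}(W(x)\|\bar q)+\ln\mathbf E_V[d\bar q/dq].$$

Now use $(\ln^+z)^3\le Kz$ and (4).

(b) Let $Z=\ln\frac{dV}{dW}=(1-\alpha)(D_x-\ell)$ and $d_x=\mathbf E_VZ\ge0$. We have $\mathbf E_Ve^{-Z}=1$. For $T>0$, splitting at $Z=-T$ gives

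$$1-e^{-d_x}\le e^T\,\mathbf E_V|Z-d_x|+W(\ell>T\,|\,x).$$

For $u>1$, splitting at $dW/d\bar q=u$ gives

$$W(\ell>T\,|\,x)\le\frac{D(W(x)\|\bar q)+1}{\ln u}+ue^{-\alpha T}\,\mathbf E_V[d\bar q/dq].$$

By (a) and $d_x\le D_x/s$, we have $\langle d_x^2\rangle\le K$. The Cauchy–Schwarz inequality then gives

$$\langle1-e^{-d_x}\rangle\ge\Big\langle \frac{d_x}{1+d_x}\Big\rangle\ge \frac{d_0^2}{\langle d_x(1+d_x)\rangle}\ge c.$$

Choosing first $u$ and then $T$ large yields $\langle\mathbf E_V|Z-d_x|\rangle\ge c$. ∎

**Lemma 2.** *Let $s$ and $s'=s+h$ lie in $S$. Let $D_{[s']}(W\|q'|p)$ be finite, with tilted channel $V'$. Then*

$$D_{[s']}(W\|q'|p)\ge I_s(p)+h\,d_p(s)-Kh^2+cH^2(q_{s,p},q')+cH^2(\pi_{s,p},p\circledast V'). \tag{9}$$

*Proof.* If $|h|$ is bounded below, a large $K$ makes the right side negative. So we may assume that $|h|$ is small.

Write $q=q_{s,p}$, $V=V_{s,p}$, $Z=\ln\frac{dV}{dW}$ and $\Gamma=D(V'\|V|p)$. The divergences below are finite by (5). Applying (3) at $s'$ and at $s$, with $v'=V'(x)$, gives

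$$D_{[s']}(W\|q'|p)=I_s(p)+(1+s)\Gamma-D(pV'\|q)+D(pV'\|q')+hD(V'\|W|p).$$

Since $q=pV$, we have $D(pV'\|q)\le\Gamma$. Also $D(V'\|W|p)=\Gamma+\langle\mathbf E_{V'}Z\rangle$. So the right side is at least

$$I_s(p)+\Big[\tfrac{s'}2\Gamma+h\langle\mathbf E_{V'}Z\rangle\Big]+\Big[\tfrac{s'}2\Gamma+D(pV'\|q')\Big].$$

The second bracket dominates both Hellinger terms of (9), by $H^2\le D$ and the triangle inequality.

By the Donsker–Varadhan inequality, the first bracket is at least $-\frac{s'}2\langle\ln\mathbf E_Ve^{-2hZ/s'}\rangle$. The second derivative of $u\mapsto\ln\mathbf E_Ve^{-uZ}$ is at most the variance of $\ell$ under the tilted measure of order $\alpha+u(1-\alpha)$. For small $|u|$, this variance is at most $K(1+D_x)^2$ by (4). By Lemma 1(a), the first bracket is therefore at least $hd_p(s)-Kh^2$. ∎

We record three consequences. First, (3) and (9) give

$$I_s(p)+hd_p(s)-Kh^2\le I_{s+h}(p)\le I_s(p)+hd_p(s). \tag{10}$$

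Thus $d_p$ and $C$ are Lipschitz on $S$, uniformly in $p$. Second, taking $h=0$ and $q'=q_s$ in (9) and using (6),

$$H^2(q_{s,p},q_s)+H^2(\pi_{s,p},p\circledast V_s)\le K\,(C(s)-I_s(p)). \tag{11}$$

Third, add the inequalities (9) for $q'=q_{s+h}$ and $q'=q_{s-h}$, and let $I_s(p)\to C(s)$. By (6) and (11),

$$C(s+h)-2C(s)+C(s-h)\ge cH^2(q_s,q_{s+h})-Kh^2. \tag{12}$$

In particular, $q_s$ is continuous in total variation.

### 3.2 Impossibility Results for Hypothesis Testing

**Lemma 3.** *If a finite measure $Q$ satisfies $\|Q\wedge W^\otimes(x)\|\ge2\epsilon$ for every codeword $x$ of a code with $P_e\le\epsilon$, then $M/L\le\|Q\|/\epsilon$.*

*Proof.* Let $\mathcal E_m$ be the event that message $m$ is on the list. Then $2\epsilon\le Q(\mathcal E_m)+W^\otimes(\mathcal E_m^c|x_m)$. Summing over $m$ gives $2M\epsilon\le L\|Q\|+M\epsilon$. ∎

Let $x$ be an admissible codeword, $p$ its tuple of point masses, and $q$ balanced. Put

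$$\bar D=D_{[s]}(W\|q|p),\qquad\Lambda=\sum_t\ell_t,\qquad\gamma=n\bar D-(1+s)nE,$$

where $E$ is a real parameter. The definition of tilting gives the inequality between measures

$$W^\otimes(x)\wedge e^\gamma q^\otimes\ \ge\ e^{-nE}e^{-|\Lambda-\gamma|}\,V^\otimes(x). \tag{13}$$

**Lemma 4.** *Let $E\ge E_1>0$. The constants below may depend on $E_1$ and $K_1$.*

*(a) If $|d-E|\le K_1/\sqrt n$, then $|\Lambda-\gamma|\le K$ with $V^\otimes(x)$-probability at least $c/\sqrt n$. Hence the measure in (13) has mass at least $ce^{-nE}/\sqrt n$.*

*(b) If $d\le E$, then $\|W^\otimes(x)\wedge e^{n\bar D-nE+K\sqrt n}q^\otimes\|\ge ce^{-nE}/\sqrt n$.*

*Proof.* Since $\mathbf E_V\Lambda-\gamma=(1+s)n(E-d)$, part (a) follows from Lemma 1 and (BE2).

For (b), use (13) with $d$ in place of $E$. The threshold becomes $\gamma'=\mathbf E_V\Lambda$, and the mass is at least $e^{-nd}\eta$, where $\eta=\mathbf E_Ve^{-|\Lambda-\gamma'|}$.

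Jensen's inequality gives $\eta\ge e^{-K\sqrt n}$. If $d\ge E_1/2$, part (a) gives $\eta\ge c/\sqrt n$. In either case,

$$u=\frac{ce^{-nE}/\sqrt n}{e^{-nd}\eta}\le1.$$

Multiplying one of two measures by $u\le1$ multiplies the mass of their minimum by at least $u$. Finally, $ue^{\gamma'}\le e^{n\bar D-nE+K\sqrt n}$. ∎

### 3.3 The Envelope of the Centers

Put $w(s)=e^{n(C(s)-sE)}$.

**Lemma 5.** *Let $C(b)\le bE$, and let $a=s_0<\dots<s_N=b$ be a grid of step $h\le a/2$. For every $T\subset\{1,\dots,n\}$,*

$$\Big\|\max_i\ w(s_i)\bigotimes_{t\in T}q_{s_i,t}\Big\|\le K\sqrt n\,\Sigma,\qquad\text{where }\ \Sigma=h\sum_iw(s_i)+e^{nC(a)}.$$

*Proof.* Write $w_i=w(s_i)$, $\Delta_i=\ln(w_{i+1}/w_i)$ and $H_i=H(q_{s_i},q_{s_{i+1}})$, with $s_{-1}=a-h$. By (12),

$$\Delta_i-\Delta_{i-1}\ge cnH_i^2-Knh^2.$$

Multiply by $w_i$, and sum by parts over $0\le i<N$:

$$\sum_i(w_{i+1}-w_i)\Delta_i+cn\sum_iw_iH_i^2\le Knh^2\sum_iw_i+w_N\Delta_{N-1}-w_0\Delta_{-1}\le Knh\Sigma.$$

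The last step uses $w_N\le1$, $\Delta_{N-1}\le Knh$, $-\Delta_{-1}\le nhE$ and $Ew_0\le Ke^{nC(a)}$.

Let $\mu_i$ be the $i$-th measure in the maximum. We have $(w_{i+1}-w_i)\Delta_i\ge(\sqrt{w_{i+1}}-\sqrt{w_i})^2$ and

$$H^2(\mu_i,\mu_{i+1})\le2(\sqrt{w_{i+1}}-\sqrt{w_i})^2+2nw_iH_i^2.$$

Hence $\sum_iH^2(\mu_i,\mu_{i+1})\le Knh\Sigma$. By the Cauchy–Schwarz inequality,

$$\|\max_i\mu_i\|\le w_0+\sum_iH(\mu_i,\mu_{i+1})(\sqrt{w_i}+\sqrt{w_{i+1}})\le w_0+K(nh\Sigma)^{1/2}(\Sigma/h)^{1/2}.\qquad∎$$

### 3.4 Proof of Theorem 1

Let $b=\max\{a+1,4K_0/\underline E\}$. Define $E$ by $2\epsilon=ce^{-nE}/\sqrt n$, where $c$ is the constant of Lemma 4 for $E_1=\underline E/2$ and $K_1=1$. For large $n$ we have $E\ge\underline E/2>C(b)/b$.

*Balancing the center.* Fix a codeword, with tuple of point masses $p$. For $s\in[a,b]$ and $\lambda\ge0$, put

$$g(s,\lambda)=D_{[s]}(W\|q_s+\lambda\bar q\,|\,p)+2\lambda.$$

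This function is jointly continuous and strictly convex in $\lambda$. It satisfies $g(s,\lambda)\ge\lambda$ and $g(s,0)\le C(s)$. Its minimizer $\lambda=\lambda(s)$ is therefore at most $K_0$ and continuous in $s$.

The right derivative in $\lambda$ at the minimizer is nonnegative. With $u=q_s+\lambda\bar q$, this says

$$\Big\langle e^{(1-\alpha)D_{[s]}(W(x)\|u)}\int(dW(x)/du)^\alpha\,d\bar q\Big\rangle\le2.$$

Since $W(x)\ll\bar q$, it follows that $W(x)\ll u$, and that $q=u/(1+\lambda)$ is balanced. Moreover $\bar D\le g(s,\lambda)\le C(s)$.

Let $\omega_k=\max_\lambda\lambda^ke^{-2n\lambda}=(k/2en)^k$. Expanding the product measure gives

$$e^{n\bar D}q^\otimes\le e^{nC(s)-2n\lambda}u^\otimes\le e^{nC(s)}\sum_T\omega_{|T|}\,\bar q_T\otimes q_{s,T^c}.$$

Here $\sum_T\omega_{|T|}\le\sum_k2^{-k}=2$.

*Choosing the order.* The quantity $d=d(s)$ is continuous in $s$. Indeed, it is the derivative of a differentiable concave function of the order, and that function depends continuously on $q$. Also $d(b)\le C(b)/b<E$.

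So either $d(a)\le E$, or every sufficiently fine grid contains a point with $|d(s_i)-E|\le1/\sqrt n$. One grid serves all $M$ codewords. By Lemma 4, the measure

$$Q=e^{-nE}\sum_T\omega_{|T|}\,\bar q_T\otimes\Big(\max_iw(s_i)\,q_{s_i,T^c}+e^{nC(a)+K\sqrt n}\,q_{a,T^c}\Big)$$

satisfies the hypothesis of Lemma 3. Bound $\|Q\|$ by Lemma 5, and let $h\to0$. Since $w(s)\le Ke^{nC(s)}(\sqrt n\epsilon)^s$ on $[a,b]$, we obtain (8). ∎

## 4. The Exact Order for Discrete Channels

From now on, $W$ is a stationary channel with finite alphabets $\mathcal X,\mathcal Y$ and no constraint. Assumption 1 holds. The symbols $p$ and $q$ denote single distributions, and constants may depend on $W,R,L$.

Call $p$ *optimal* at $s$ if $I_s(p)=C(s)$. Call $x$ *tight* if $D_{[s]}(W(x)\|q_s)=C(s)$. By (6) and (11), an optimal $p$ uses only tight letters and has $q_{s,p}=q_s$.

Following [6], $p$ is *singular* if, for each $y$, the nonzero values of $W(y|x)$ on the support of $p$ are equal. The channel is singular if every $p$ is.

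Let $W_{\min}$ be the least positive entry of $W$. For $\beta:\mathcal Y\to[\ln W_{\min},0]$, put $f_\beta(x,y)=\ln W(y|x)-\beta(y)$. For a measure $\mu$ on the pairs with $W(y|x)>0$, put

$$[\mu]_\beta=1+\Big(\sum\mu f_\beta^2\Big)^{1/2}+\Big|\sum\mu f_\beta\Big|.$$

With $\mathcal K_n(s)=\{p:I_s(p)\ge C(s)-1/n\}$, define

$$\sigma_n(s)=\min\Big\{\sqrt n,\ \min_\beta\max_{p\in\mathcal K_n(s)}[\,n\,p\circledast V_s\,]_\beta\Big\}. \tag{14}$$

This measures how well the log-likelihood of a nearly optimal codeword can be predicted from the output alone. It lies in $[1,\sqrt n]$. It equals $1$ for singular channels. It is $\asymp\sqrt n$ if some optimal $p$ at $s$ is nonsingular.

**Theorem 2.** *Let $W$ be a discrete channel, $R\in(C(0^+),C(\infty))$ and $L>\rho$. Let $\theta_n>0$ be the solution of*

$$\sqrt n\int_0^\infty\sigma_n(s)\,e^{-nF(s)}\,\theta_n^{\,s}\,ds=1. \tag{15}$$

*Then*

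$$P_e^*\asymp\theta_n\,n^{-1/2}e^{-nE_{sp}(R)}.$$

*The lower bound holds for every fixed $L$.*

For $L=1$, the condition $\rho<1$ describes the rates above the critical rate.

**Corollary 2.** *All but finitely many rates in $(C(0^+),C(\infty))$ are regular. At a regular rate with $L>\rho$,*

$$P_e^*\asymp\sigma_n(1/\rho)^{-\rho}\,n^{-1/2}e^{-nE_{sp}(R)}.$$

*In particular, (1) holds if some optimal distribution at $s=1/\rho$ is nonsingular, and (2) holds if $W$ is singular.*

The next result, proved in the Appendix, evaluates the remaining case for $\rho\le1$.

**Proposition 1.** *Fix $s\ge1$, and suppose that all optimal distributions at $s$ are singular. For $y\in\operatorname{supp}q_s$, let $\xi(y)$ be the common nonzero value of $W(y|x)$ on their supports. Let $B$ be the set of tight $x$ with $W(y|x)\notin\{0,\xi(y)\}$ for some $y\in\operatorname{supp}q_s$. For $x\in B$, put*

$$m_x=\sum_yV_s(y|x)\ln\frac{W(y|x)}{\xi(y)},\qquad\nu_x=\begin{cases}1/2&\text{if }W(x)\ll q_s,\\1-\alpha&\text{otherwise.}\end{cases}$$

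*Let $\kappa_x=\nu_x$ if $m_x\ne0$, and $\kappa_x=\nu_x/2$ if $m_x=0$. Then $\sigma_n(s)\asymp n^\kappa$, where $\kappa=\max_{x\in B}\kappa_x$, and $\kappa=0$ if $B$ is empty.*

### 4.1 Auxiliary Estimates

If $H(\mu,\mu')\le r$, the Cauchy–Schwarz inequality gives

$$\Big|\sum(\mu'-\mu)f_\beta\Big|\le2r\Big(\sum\mu f_\beta^2\Big)^{1/2}+Kr^2,\qquad\Big|\Big(\sum\mu'f_\beta^2\Big)^{1/2}-\Big(\sum\mu f_\beta^2\Big)^{1/2}\Big|\le Kr. \tag{16}$$

In particular, $[\mu']_\beta\le K(1+r)^2[\mu]_\beta$.

Let $\beta_s$ attain the minimum in (14), and let $p_s$ be optimal at $s$. Suppose $n(C(s)-I_s(p))\le j$ with $j\ge1$. By concavity, $p_s+(p-p_s)/j\in\mathcal K_n(s)$. Therefore

$$[\,n\,p\circledast V_s]_{\beta_s}\le2j\,\sigma_n(s)\qquad\text{whenever }\sigma_n(s)<\sqrt n. \tag{17}$$

We have $I_{s+h}(p)\le R+(s+h)E_R$ for all $h$. Combining this with the lower bound in (10) and optimizing over $h$ gives

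$$(d_p(s)-E_R)^2\le K\,(R+sE_R-I_s(p)). \tag{18}$$

Apply (18) and (10) to an optimal $p$ at $s^*\in\mathcal S_R$. This gives $F(s)\le K(s-s^*)^2$ near $s^*$.

Next we claim that for $s$ near $s^*$, with $z=1+\sqrt n|s-s^*|$,

$$\sigma_n(s)\le Kz^4\sigma_n(s^*). \tag{19}$$

Let $p\in\mathcal K_n(s)$. By (18), $|d_p(s)-E_R|\le Kz/\sqrt n$. Then (9) and (10), with $s'=s^*$, show that $C(s^*)-I_{s^*}(p)$ and $H^2(\pi_{s,p},p\circledast V_{s^*})$ are at most $Kz^2/n$. Together with (11), (16) and (17), this proves (19).

**Lemma 6.** *Let $(X_t,Y_t)$, $t\le n$, be independent, with average law $\pi$ and joint counts $N$. Put $r^2=nD(N/n\|\pi)$ and $\Lambda=\sum_t\ell(X_t,Y_t)$. Suppose $\mathrm{Var}\,\Lambda\ge cn$ and $\sum_t\mathbf E|\ell|^3\le Kn$. Then for every unit interval $\mathcal I$ and $u\ge0$,*

$$\mathbf P(\Lambda\in\mathcal I,\ r^2\ge u)\le K'e^{-c'u}/\sqrt n.$$

*Proof.* Each summand has variance $O(n^{2/3})$. So the indices can be split into two groups, each carrying variance at least $cn/3$.

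We have $r^2=\sum_{x,y}\phi(N(x,y),\mathbf EN(x,y))$, where $\phi(k,\lambda)=k\ln(k/\lambda)-k+\lambda$ is subadditive. Hence $r^2\le r_1^2+r_2^2$, where $r_i$ is the same quantity for group $i$.

The Chernoff bound for each count gives $\mathbf P(r_i^2\ge u/2)\le Ke^{-cu}$. Condition on group $i$, and apply (BE1) to the other group. ∎

The bound $F(s)\le K(s-s^*)^2$, together with $1\le\sigma_n\le\sqrt n$, shows that $n^{-K}\le\theta_n\le K$. For any $\theta$ in such a range, put

$$E=E_R-\frac{\ln\theta}n,\qquad\gamma_s=nC(s)-(1+s)nE,\qquad\mathcal M=\sqrt n\int_0^\infty\sigma_n(s)w(s)\,ds.$$

Then $w(s)=e^{nR-nF(s)}\theta^s$ and $\mathcal M\ge n^{-K}e^{nR}$. The complement of any neighborhood of $\mathcal S_R$ contributes a vanishing fraction of $\mathcal M$.

### 4.2 The Converse

**Lemma 7.** *Every code with $P_e\le ce^{-nE}/\sqrt n$ satisfies $M/L\le K\mathcal M$.*

*Proof.* Choose $a<b$ with $C(a)<R$ and $C(b)/b<E_R/2$. Take a grid of step $1/\sqrt n$ in $[a,b]$, with arbitrary offset. We construct a measure $Q$ for Lemma 3.

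Consider a codeword of composition $p$. If $d_p(a)\le E$, include in $Q$ the measure of Lemma 4(b) for $q_{a,p}$. There are polynomially many compositions, so these terms contribute at most $e^{nC(a)+K\sqrt n}=o(\mathcal M)$ to the bound.

Otherwise, since $d_p(b)<E$ and $d_p$ is Lipschitz, some grid point $s$ has $|d_p(s)-E|\le K/\sqrt n$. Assign the codeword to the pair $(s,j)$, where $j=1+\lfloor n(C(s)-I_s(p))\rfloor$.

*The critical outputs.* Use $q=q_{s,p}$ and $\gamma=nI_s(p)-(1+s)nE$, so that $\gamma_s-j\le\gamma\le\gamma_s-j+1$. By Lemmas 4(a) and 6, the event

$$\{|\Lambda-\gamma|\le K,\ nD(N/n\|\pi_{s,p})\le K\}$$

has tilted probability at least $c/\sqrt n$.

Let $N_y$ be the output counts, and $\hat q=(N_y/n)_y$. On this event, (11) gives

$$\big|\sqrt{N_y}-\sqrt{nq_s(y)}\big|\le K\sqrt j\qquad\text{for all }y. \tag{20}$$

Suppose $\sigma_n(s)<\sqrt n$. Then (11), (16) and (17) show that $[N]_{\beta_s}$ and $[n\pi_{s,p}]_{\beta_s}$ are at most $Kj^2\sigma_n(s)$. Define

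$$G=\sum_yN_y\big(\beta_s(y)-\ln\hat q(y)\big)=\Lambda-\sum Nf_{\beta_s}-nD(\hat q\|q).$$

It follows that

$$|G-\gamma_s|\le Kj^2\sigma_n(s). \tag{21}$$

Conditions (20) and (21) depend only on the output and on $(s,j)$. Let $\mathcal Y_{s,j}$ be the set of output sequences satisfying them, with (21) omitted when $\sigma_n(s)=\sqrt n$.

For each pair $(s,j)$ that occurs, include in $Q$ the measure giving mass $e^{\gamma_s-j+1}\hat q^\otimes(\mathbf y)$ to each $\mathbf y\in\mathcal Y_{s,j}$. Since $\hat q^\otimes(\mathbf y)\ge q^\otimes(\mathbf y)$, (13) shows that $\|Q\wedge W^\otimes(x)\|\ge ce^{-nE}/\sqrt n$.

*The mass.* We claim that

$$\sum_{\mathbf y\in\mathcal Y_{s,j}}\hat q^\otimes(\mathbf y)\le Kj^K\sigma_n(s)/\sqrt n. \tag{22}$$

By Stirling's formula, one output type contributes at most $K\sqrt n\prod_y(1+N_y)^{-1/2}$. Under (20), the sum of $(1+N_y)^{-1/2}$ over a single coordinate is at most $K\sqrt j$. Some coordinate is at least $n/|\mathcal Y|$, and it is determined by the others. So the left side of (22) is at most $Kj^{|\mathcal Y|/2}$. This proves (22) when $j^2\sigma_n(s)\ge\eta\sqrt n$, for any fixed small $\eta$.

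In the remaining case, take a composition $p$ assigned to $(s,j)$. Under $\pi_{s,p}$, we have $\ell=f_{\beta_s}+g(Y)$ with $g=\beta_s-\ln q$. Lemma 1(b) gives $\mathrm{Var}\,\ell\ge c$, while $\mathbf Ef_{\beta_s}^2\le K\eta^2$. For small $\eta$, it follows that $\mathrm{Var}_q\,g\ge c$.

Since $|g|\le K+\ln(1/q)$, there are $y_1,y_2$ with $q(y_1),q(y_2)\ge c$ and $|g(y_1)-g(y_2)|\ge c$. Fix all the other counts. As $j\le n^{1/4}$, on the range (20) the derivative of $G$ with respect to $N_{y_1}$ is $g(y_1)-g(y_2)+o(1)$. Thus (21) leaves at most $Kj^2\sigma_n(s)$ values of $N_{y_1}$. These two coordinates contribute a factor at most $K/n$ to the product, and (22) follows.

Summing over $j$ and applying Lemma 3 gives $M/L\le K\sum_s\sigma_n(s)w(s)+o(\mathcal M)$. Averaging over the offset of the grid completes the proof. ∎

### 4.3 A Union of Random Codes

Assume $L>\rho$. Fix a neighborhood $\mathcal N$ of $\mathcal S_R$ on which

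- $\alpha\ge\alpha_0>1/(1+L)$;
- $w\ge1$;
- $d_p(s)\ge E_R/2$ for all $p\in\mathcal K_n(s)$.

The last condition can be met by (18).

**Lemma 8.** *Let $\mathcal G\subset\mathcal N$ be finite and nonempty, with $H(q_s,q_{s'})\ge c_0/\sqrt n$ for distinct $s,s'\in\mathcal G$. There is a code with list size $L$ such that*

$$M\ge c\sum_{s\in\mathcal G}\sigma_n(s)w(s)\qquad\text{and}\qquad P_e\le Ke^{-nE}/\sqrt n.$$

*Proof. The subcodes.* Fix $s\in\mathcal G$. For each letter, take a member of the convex set $\mathcal K_n(s)$ that maximizes the probability of that letter. Their average $\bar p$ satisfies $p\le|\mathcal X|\bar p$ for all $p\in\mathcal K_n(s)$.

Let $\beta(y)$ be the conditional mean of $\ln W$ given $y$ under $\bar p\circledast V_s$. Put

$$U=\mathbf E_{\bar p\circledast V_s}f_\beta^2,\qquad\varsigma=1+\sqrt{nU},\qquad m=\max_{p\in\mathcal K_n(s)}|\mathbf E_{p\circledast V_s}f_\beta|,$$

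and let $p^+$ attain the maximum. Put $p_0=\bar p$. For $1\le j\le j_s=\lfloor nm/(2\varsigma)\rfloor$, put

$$p_j=\bar p+\frac{j\varsigma}{nm}(p^+-\bar p)\in\mathcal K_n(s).$$

Then $\bar p/2\le p_j\le|\mathcal X|\bar p$. Also $n\mathbf E_{p_j\circledast V_s}f_\beta=\pm j\varsigma$, with a sign that does not depend on $j$. By (14), $\sigma_n(s)\le K(j_s+1)\varsigma$.

Subcode $(s,j)$ has $\lceil\varsigma w(s)\rceil$ messages, which gives the required $M$. For this subcode, write $q=q_{s,p_j}$ and $\pi=\pi_{s,p_j}$, with $\ell$, $\Lambda$ and $D_x$ taken relative to $q$. All its letters are drawn independently from

$$p'(x)=p_j(x)e^{(1-\alpha)(D_x-\tilde I)},$$

where $\tilde I$ is the normalizing constant. By Jensen's inequality, $\tilde I\ge I_s(p_j)\ge C(s)-1/n$. By (5), on the support of $\pi$,

$$p'(x)=\pi(x|y)\,e^{-\alpha\ell-(1-\alpha)\tilde I},\qquad p'(x)W(y|x)=\pi(x,y)\,e^{(1-\alpha)(\ell-\tilde I)}. \tag{23}$$

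*The decoder.* Let $A=(|\mathcal Y|+5)/\alpha_0$. A codeword of subcode $(s,j)$, whose joint counts with the output are $N$, receives the radius and the score

$$k=1+\big\lfloor\sqrt{nD(N/n\|\pi)}\big\rfloor,\qquad v=\Lambda-\gamma_s-A\ln k.$$

The score is $-\infty$ if the divergence is infinite. The decoder lists the $L$ messages with the highest scores.

*Competing codewords.* Fix an output sequence $\mathbf y$, a number $v\ge0$ and a radius $k$. For each subcode, consider the event that a codeword has radius $k$ and score in $[v,v+1)$. We first count the subcodes for which this event is nonempty.

By (11), a nonempty event forces $H(\hat q,q_s)\le Kk/\sqrt n$. By volume, this leaves at most $Kk^{|\mathcal Y|}$ values of $s$. For given $s$, consider

$$\sum Nf_\beta=\Lambda+\sum_yN_y(\ln\hat q(y)-\beta(y))-nD(\hat q\|q).$$

It lies in an interval of length $1+k^2$ that does not depend on $j$. By (11) and (16), it also equals $\pm j\varsigma+O(k^2\varsigma)$. So at most $Kk^2$ values of $j$ remain.

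Next we bound the probability of a nonempty event under $\pi^\otimes(\cdot|\mathbf y)$. Under this law, $\Lambda$ is a constant plus a sum of independent bounded variables. Its variance is $\sum_yN_y\mathrm{Var}_\pi(\ln W|y)$.

Replacing $N_y$ by $nq(y)$ changes the standard deviation by at most $Kk$. After that replacement, the standard deviation is

$$\min_{\beta'}(n\mathbf E_\pi f_{\beta'}^2)^{1/2}\ge\sqrt{nU/2}-K,$$

by (11), (16) and $p_j\ge\bar p/2$. By (BE1), the probability is at most $Kk/\varsigma$.

Since $\alpha\gamma_s+(1-\alpha)nC(s)=\ln w(s)$, the first identity in (23) shows that the expected number of codewords of one subcode in the event is at most

$$K\varsigma\,e^{-\alpha v}k^{-\alpha A}\cdot k/\varsigma.$$

Now sum over the subcodes, over $k$, and over unit intervals. For every $\mathbf y$, the expected number of codewords with score at least $v\ge0$ is at most $Ke^{-\alpha_0v}$. By independence, $L$ of the other codewords reach score $v$ with probability at most $Ke^{-\alpha_0Lv}$.

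*The error probability.* Let $v$ and $k$ now refer to the transmitted codeword. By the second identity in (23), its error probability, averaged over the ensemble, is at most

$$Ke^{-nE}\,\mathbf E_{\pi^\otimes}\Big[k^Ae^{(1-\alpha)v}\min\{1,e^{-\alpha_0Lv}\}\Big]\le Ke^{-nE}\,\mathbf E_{\pi^\otimes}\big[k^Ae^{-c|v|}\big].$$

Here we used $\alpha_0L>1-\alpha_0\ge1-\alpha$. By Lemmas 1 and 6, the last expectation is at most $K/\sqrt n$. ∎

### 4.4 Proof of Theorem 2 and Corollary 2

The functions $C$, $q_s$, $\sigma_n$ and $E_{sp}$ are definable in the real exponential field, which is o-minimal [15]. We use three standard consequences [16].

- A definable subset of the line is a finite union of points and intervals.
- A definable function of one variable is piecewise $C^2$ and piecewise monotone, with finitely many pieces.
- An optimal $p_s$ can be chosen definably.

In particular, $\sigma_n$ is measurable, and all but finitely many rates are regular by §2.3.

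At each boundary point $s^*$ of $\mathcal S_R$, we have $F(s^*)=F'(s^*)=0$, and $F''$ has one-sided limits. Hence, for any $\eta>0$, some neighborhood of $\mathcal S_R$ inside $\mathcal N$ is a finite union of points and of open intervals $\mathcal I$ of two kinds.

*First kind.* The interval has an endpoint $s^*\in\mathcal S_R$, and $F(s)\ge c(s-s^*)^2$ on it. By (19),

$$\sqrt n\int_{\mathcal I}\sigma_nw\,ds\le K\sigma_n(s^*)w(s^*). \tag{24}$$

Here we take $\mathcal G=\{s^*\}$.

*Second kind.* On the interval, $C''\ge-\eta$, the supports of $p_s$ and $q_s$ are constant, and each $q_s(y)$ is $C^2$ and monotone.

For $s,s'\in\mathcal I$, the letters used by $p_s$ are tight at $s'$. So (3) gives

$$C(s')=C(s)+(s'-s)d_{p_s}(s)+D(q_s\|q_{s'})-(1+s')D(V_s\|V_{s'}|p_s).$$

Compare the second order terms at $s'=s$. With $J=\sum_y\dot q_s(y)^2/q_s(y)$, we obtain

$$C''=J-(1+s)\sum_xp_s(x)\,\mathrm{Var}_{V_s(x)}\big[(1-\alpha)^2\ell+(1-\alpha)\dot q_s/q_s\big].$$

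The triangle inequality and Lemma 1(b) give $c\le\sqrt{J+\eta}$. Thus $J\ge c$ when $\eta$ is small. Since each coordinate of $q_s$ is monotone,

$$H(q_s,q_{s'})\ge c\sum_y\big|\sqrt{q_s(y)}-\sqrt{q_{s'}(y)}\big|\ge c\Big|\int_s^{s'}\sqrt J\Big|\ge c|s-s'|.$$

So every grid of step $1/\sqrt n$ in $\mathcal I$ satisfies the hypothesis of Lemma 8. For some offset, its sum $\sum\sigma_nw$ is at least $\sqrt n\int_{\mathcal I}\sigma_nw$.

One of the finitely many intervals carries a fixed fraction of $\mathcal M$. Lemma 8 therefore gives a code with $M\ge c\mathcal M$ and $P_e\le Ke^{-nE}/\sqrt n$.

Finally, take $\theta=\lambda\theta_n$, and let $0<a<\min\mathcal S_R$. By (15), for large $n$,

$$\mathcal M\le2\lambda^ae^{nR}\ \text{ if }\lambda<1,\qquad\mathcal M\ge\tfrac12\lambda^ae^{nR}\ \text{ if }\lambda>1.$$

A small fixed $\lambda$ in Lemma 7 gives the lower bound of Theorem 2. A large fixed $\lambda$ gives the upper bound, after discarding the surplus messages with the largest error probabilities.

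At a regular rate, (24) holds on a neighborhood of $s^*=1/\rho$. The same argument, with $\theta=\lambda\sigma_n(s^*)^{-\rho}$ and $\mathcal G=\{s^*\}$, proves Corollary 2. ∎

## 5. Examples

Both examples use $L=1$ and a rate above the critical rate. For products of channels, the unconstrained capacities $C(s)$ add and the centers multiply. For sums of channels with disjoint alphabets, the quantities $e^{C(s)}$ add [17].

**Example 1 (A nonsingular channel violating (1)).** The binary symmetric channel with crossover probability $1/(1+e^{2\lambda})$ has capacity

$$c_\lambda(s)=s\ln\cosh\lambda-(1+s)\ln\cosh(\alpha\lambda).$$

It satisfies

$$c_\lambda''=-\frac{(1-\alpha)^3\lambda^2}{\cosh^2(\alpha\lambda)},\qquad 0<c_\lambda'\le\frac{(1-\alpha)^2\lambda^2}{2}.$$

Take the product of $m$ copies with $\lambda=1$. Form its sum with a noiseless channel on $N=\lceil e^{mc_1(2)}\rceil$ letters. The resulting capacity is $G=\ln(e^{mc_1}+N)$, and

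$$G''=umc_1''+u(1-u)(mc_1')^2,\qquad u=\frac{e^{mc_1}}{e^{mc_1}+N}.$$

As $m\to\infty$, $G''(2)\to\infty$, while the positive part of $G''$ tends to $0$ uniformly on $(0,1]$. Also $G''\le m^2(1-\alpha)^4$. Fix a large $m$. Then for each $\lambda\in(0,1]$, the supremum

$$\Psi(\lambda)=\sup_{s>0}\frac{G''(s)}{-c_\lambda''(s)}$$

is attained at some $s>1$. The function $\Psi$ is positive and continuous, and it tends to infinity as $\lambda\to0$. So $\Psi(\lambda)$ equals a positive integer $l$ for some $\lambda$.

Let $W$ be the product of the sum channel with $l$ copies of the channel with parameter $\lambda$. Then $C=G+lc_\lambda$ is analytic and strictly concave, and $C''(s^*)=0$ for some $s^*>1$.

At $R=C(s^*)-s^*C'(s^*)$, we have $\mathcal S_R=\{s^*\}$ and $\rho=1/s^*<1$. Near $s^*$, $F(s)\asymp(s-s^*)^{2k}$ for an integer $k\ge2$. The binary symmetric factors give $\sigma_n\asymp\sqrt n$ uniformly near $s^*$. Theorem 2 yields

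$$P_e^*\asymp n^{-\frac12-\rho+\frac\rho{2k}}\,e^{-nE_{sp}(R)}.$$

This is smaller than (1) by a factor of order at least $n^{\rho/4}$, although $E_{sp}$ is differentiable at $R$. By the lower bound of [8], constant composition codes are polynomially suboptimal on this channel.

**Example 2 (A prefactor between (1) and (2)).** The binary erasure channel with erasure probability $\delta\in(0,1)$ has capacity

$$c_E(s)=-s\ln\big(\delta+(1-\delta)2^{-1/s}\big),\qquad c_E''<0.$$

Let $u_s$ be its center. Fix $s^*>1$, and put $\zeta=e^{-c_E(s^*)/s^*}$. Add a new output $\star$, and a third input with output law $\zeta u_{s^*}+(1-\zeta)\delta_\star$.

At $s^*$, the capacity and the center are unchanged, and the new input is tight. No optimal distribution uses it, since $u_{s^*}(\star)=0$. The ratio $W(y|x)/\xi(y)$ for the new input is $1$ at the erasure and $2^{-1/\alpha}$ at the two bits. So it belongs to $B$, with $m_x<0$ and $\nu_x=1-\alpha$.

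The capacity of the enlarged channel is at most $c_E(s)+K\min\{1,h^2\}$, where $h=s-s^*$. For small $|h|$, test with the measure $(1-h^2)u_s+h^2\delta_\star$. The old inputs lose $O(h^2)$. For the new input, the term $c|h|^{2(1-\alpha)}$ contributed by $\star$ outweighs the other changes, which are $O(|h|)$, because $\alpha>1/2$.

Take the product of this channel with $m$ copies of the erasure channel, and let $R=(m+1)(c_E(s^*)-s^*c_E'(s^*))$. For large $m$, the rate $R$ is regular and $\rho=1/s^*$. The extra factors do not change $\kappa=1-\alpha=\rho/(1+\rho)$. By Corollary 2 and Proposition 1,

$$P_e^*\asymp n^{-\frac12-\frac{\rho^2}{1+\rho}}\,e^{-nE_{sp}(R)}.$$

## 6. Discussion

The averaging in [1] gives equal weight to all orders, and pays a power of $n$ for it. Here each order has the weight $w(s)$. Inequality (12) shows that the center can move quickly only where $C$ is strongly convex, and such orders carry little weight. What remains is the Laplace integral in (8). Example 1 shows that this integral has operational meaning: subcodes designed for distinguishable output distributions can be merged at no cost in the order of the error probability.

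The matching upper bound is proved here only for unconstrained discrete channels with $L>\rho$, and the constants are not determined. For general alphabets and constraints, Theorem 1 is a converse only. The prefactor of Corollary 1 cannot be improved in general, by Corollary 2 and [3], but it is not tight for singular channels.

Assumption 1 does not contain every case of [1]. It excludes channels with infinite constrained Shannon capacity, and non-stationary channels whose capacity per use grows like $\ln n$.

## Appendix: Omitted Proofs

*Proof of Corollary 1.* Choose $a>0$ with $C(a)<R$. Suppose a code has $P_e\le\theta n^{-1/2}e^{-nE_R}$, with $\theta<1$. Theorem 1 gives

$$1\le Kn\int_a^\infty e^{-nF(s)}\theta^s\,ds+o(1).$$

If $R$ is regular and $\theta=c_1n^{-\rho/2}$, then (7) bounds the right side by $K'c_1^{1/\rho}+o(1)$. This is a contradiction for small $c_1$.

In general, take $\theta=n^{1/2-\tau}$. For any $\eta>0$, the range $s\le1/\rho-\eta$ contributes an exponentially small amount. The rest contributes at most $Kn\theta^{1/\rho-\eta}$. This tends to zero for small $\eta$ when $\tau>\frac12+\rho$. ∎

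*Proof of Proposition 1.* Let $\bar p$ be an optimal distribution of maximal support. It is singular, so $\xi$ is well defined, and no optimal distribution uses a letter of $B$.

*Upper bound.* Let $p\in\mathcal K_n(s)$. Since $D_{[s]}(W\|q_s|p)\ge C(s)-1/n$, the letters that are not tight have probability at most $K/n$.

Suppose $W(y|x)>0$ for some $y\notin\operatorname{supp}q_s$. Then (5) and (11) give $p(x)^{1/\alpha}W(y|x)\le q_{s,p}(y)\le K/n$. Thus $p(x)\le Kn^{-\alpha}\le K/\sqrt n$.

Let $\mathcal O$ be the polytope of distributions $p^\circ$ that satisfy $p^\circ V_s=q_s$ and use only tight letters with $W(x)\ll q_s$. It contains $\bar p$. All its members are optimal, by the fixed point characterization in §2.2.

By (11) and the bounds above, $p$ violates the linear constraints defining $\mathcal O$ by at most $K/\sqrt n$. Hoffman's theorem [18] says that the distance to a nonempty polyhedron is at most a constant times the violation of its constraints. So $p$ is within $K/\sqrt n$ of $\mathcal O$.

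Therefore $np(x)\le Kn^{\nu_x}$ for all $x\in B$. Taking $\beta=\ln\xi$ in (14) gives $\sigma_n(s)\le Kn^\kappa$.

*Lower bound.* Let $x\in B$ and $p_t=(1-t)\bar p+t\delta_x$. By Jensen's inequality, the Augustin information is at least Sibson's:

$$I_s(p_t)\ge-s\ln\sum_y\Big(\sum_{x'}p_t(x')W(y|x')^\alpha\Big)^{1/\alpha}.$$

At $t=0$, the right side equals $C(s)$. Its derivative there vanishes, because $x$ is tight. The remainder is $O(t^2)$, plus $O(t^{1/\alpha})$ if $W(x)\not\ll q_s$. Hence $p_t\in\mathcal K_n(s)$ for $t=cn^{\nu_x-1}$.

Fix any $\beta$, and let $\sigma$ be the inner maximum in (14). Testing with $\bar p$ gives $|\beta-\ln\xi|\le K\sigma/\sqrt n$ on $\operatorname{supp}q_s$. So either $\sigma\ge c\sqrt n$, or

$$\mathbf E_{V_s(x)}f_\beta^2\ge c\qquad\text{and}\qquad|\mathbf E_{V_s(x)}f_\beta|\ge|m_x|/2.$$

In the second case, testing with $p_t$ and $\bar p$ gives $\sigma\ge c(\sqrt{nt}+|m_x|nt)$. In both cases $\sigma\ge cn^{\kappa_x}$. ∎
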